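\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{{\mathbb R}}

\title{The global rigidity of braced triangulations minus one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a 5-connected graph obtained from a triangulated 2-sphere by adding two or more edges. We show that $G-e$ is generically globally rigid in $\R^3$ for every edge $e$. This settles a conjecture of Jord\'an and Tanigawa, and it implies that $G$ stays rigid after the removal of any two edges.
\end{abstract}

\section{Introduction}
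This paper concerns generic global rigidity in three dimensions. A \emph{framework} is a graph $G=(V,E)$ together with a map $p:V\to\R^3$. It is \emph{globally rigid} if every $q:V\to\R^3$ that gives the edges the same lengths as $p$ is congruent to $p$. It is \emph{rigid} if this holds for all such $q$ close to $p$. When the coordinates of $p$ are algebraically independent, both properties depend only on $G$; see \cite{AR,C,GHT}. We then call $G$ itself rigid or globally rigid. By a theorem of Hendrickson \cite{H}, a globally rigid graph with at least five vertices is 4-connected and remains rigid when any one edge is deleted.

The classical examples of rigid graphs are the \emph{triangulations}, that is, the graphs of simplicial 2-spheres. Their rigidity was deduced by Gluck \cite{G} from work going back to Cauchy. A triangulation has no edge to spare, so it is natural to consider \emph{braced triangulations}, which are obtained by joining some non-adjacent pairs of vertices by new edges called \emph{braces}. Whiteley \cite{W88} showed that a 4-connected triangulation with one brace remains rigid after the deletion of any edge. Jord\'an and Tanigawa strengthened this as follows.

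\begin{theorem}[\cite{JT}]\label{thm:JT}
A braced triangulation with at least five vertices is globally rigid if and only if it is 4-connected and has at least one brace.
\end{theorem}

Cruickshank, Jackson and Tanigawa gave a shorter proof \cite{CJT1} and characterized the globally rigid graphs of triangulated manifolds \cite{CJT2}. Very recently Cruickshank \cite{Cr} proved that non-trivial vertex splitting preserves global rigidity. In higher dimensions, Zheng \cite{Z} showed that the graph of a prime homology $(d-1)$-sphere with $g_2>0$ and $d\geq4$ is still rigid in $\R^d$ after an edge is removed.

Less is known about the next level of redundancy. Whiteley \cite{W88} conjectured that in a 5-connected triangulation two added edges can compensate for any two deleted ones. Jord\'an and Tanigawa conjectured that the following stronger question has a positive answer.

\begin{problem}[\cite{JT}; see also \cite{CJJP}]\label{prob}
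Let $G$ be a 5-connected braced triangulation with at least two braces. Is $G-e$ globally rigid for every edge $e$ of $G$?
\end{problem}

By Hendrickson's theorem, one brace is never enough, and 4-connectivity does not suffice. Chen, Jajodia, Jord\'an and Perkins \cite{CJJP} constructed an infinite family of triangulations with two braces for which the conclusion holds.

We prove that the answer to Problem \ref{prob} is yes. The method comes from \cite[Proposition 3.3]{Z}, which in turn builds on \cite{W90}: contract an edge, place its two ends at the same point, and show that the resulting framework is infinitesimally rigid. In \cite{Z} the contracted edge is the deleted one, and its ends have enough common neighbors to be held together. Here we delete $e=uv$ and contract a neighboring edge $ux$, where $uvx$ is a face. The contracted graph does not notice the loss of $e$, so Theorem \ref{thm:JT} applies to it. The price is that $u$ and $x$ may have only one common neighbor left, and two braces, possibly far away, must supply the missing constraints. We prove that they do by induction, using contraction and, as in \cite{Z}, the replacement of rigid subgraphs. The passage from coincident frameworks to global rigidity is taken from \cite{CJT1}, where a coincident rigidity theorem for one brace is proved.

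Section 2 fixes notation and collects the tools from rigidity theory. In Section 3 we study discs with a pentagonal boundary and two braces, and then prove the main result (Theorem \ref{thm:main}).

\section{Preliminaries}
All graphs are simple. We write $G|_U$ for the subgraph induced on $U$, $K(U)$ for the complete graph on $U$, and $G/f$ for the graph obtained by contracting the edge $f$. We count a triangle as a triangulation. A triangulation with at least five vertices is 4-connected if and only if it has no separating triangle. In a triangulation with at least four vertices, contracting an edge that lies in no separating triangle gives a triangulation.

A \emph{disc} is a simplicial complex $P$ homeomorphic to a closed 2-disc. We draw it in the plane and use the same letter for its graph. A cycle of length $\ell$ in $P$ bounds a subdisc, called an \emph{$\ell$-region}. The vertices of the cycle are the \emph{corners} of the region, and its other vertices are \emph{interior}. An $\ell$-region with $n$ vertices has $3n-3-\ell$ edges. A region \emph{contains} a pair of vertices if it contains both of them.

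A disc is \emph{flag} if every 3-region is a single triangle. In a flag disc every clique is a face, and in particular there is no $K_4$. Every 4-region of a flag disc is an induced subgraph, since an outer chord would enclose it in a 3-region. Moreover, such a region either consists of two triangles, or has an interior vertex and no chord.

We now turn to rigidity. Fix two labels $u$ and $x$. Given a graph $G$, choose $p:V(G)\to\R^3$ and $\eta\in\R^3$ generically, subject to $p(u)=p(x)$ if both labels are vertices of $G$. A \emph{motion} is a map $\mu:V(G)\to\R^3$ such that
\begin{align*}
(p(a)-p(c))\cdot(\mu(a)-\mu(c))&=0 &&\text{for every edge } ac\neq ux,\\
\eta\cdot(\mu(u)-\mu(x))&=0 &&\text{if $ux$ is an edge.}
\end{align*}
It is \emph{trivial} if $\mu=\phi\circ p$ for an infinitesimal isometry $\phi$ of $\R^3$. We call $G$ \emph{$ux$-rigid} if all its motions are trivial. Since rank is lower semicontinuous, it is enough to verify this for one choice of $\eta$ and one non-collinear $p$ with $p(u)=p(x)$.

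If $G$ contains at most one of $u$ and $x$, then $ux$-rigidity is ordinary rigidity \cite{AR}. Thus the next two lemmas also hold for ordinary rigidity. Every $ux$-rigid graph is rigid: move $x$ to $p(u)-\epsilon\eta$ for a small $\epsilon$, and divide the equation of $ux$ by $\epsilon$.

\begin{lemma}[Contraction Lemma, cf.\ \cite{W90,Z}]\label{lm:contract}
Let $as$ be an edge of $G$ with $a,s\notin\{u,x\}$. Suppose that $a$ and $s$ have two common neighbors $c,c'$ with $\{c,c'\}\neq\{u,x\}$. If $G/as$ is $ux$-rigid, then so is $G$.
\end{lemma}
\begin{proof}
Take a generic $p$ for $G/as$. Put $a$ at the position of the contracted vertex and $s$ at $p(a)+\epsilon\zeta$, where $\zeta$, $p(c)-p(a)$ and $p(c')-p(a)$ form a basis. Divide the equation of $as$ by $\epsilon$ and let $\epsilon\to0$. In the limit system, $\mu(a)-\mu(s)$ is orthogonal to this basis. So every solution comes from a motion of $G/as$ and is trivial. Hence the system has full rank for small $\epsilon$.
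\end{proof}

The following version of Kalai's replacement lemma \cite{K} allows the ends of edges to move within a rigid subgraph.

\begin{lemma}[Replacement Lemma]\label{lm:replace}
Let $U'\subseteq U\subseteq V(G)$, where $G|_U$ is $ux$-rigid and $p(U')$ is not collinear. Let $\pi:U\to U'$ be a map fixing each vertex of $U\cap\{u,x\}$. Form $G'$ by changing each edge $ac$ with $a\in U$ and $c\notin U$ to $\pi(a)c$, deleting $U\setminus U'$, and putting an arbitrary graph on $U'$. If $G'$ is $ux$-rigid, then so is $G$.
\end{lemma}
\begin{proof}
A motion of $G$ agrees on $U$ with an infinitesimal isometry $\phi$. So the motions of $G$ are the solutions $(\phi,\mu|_{V(G)\setminus U})$ of the equations of the edges outside $U$, together with
\[(q_a-p(c))\cdot\big(\phi(p(c))-\mu(c)\big)=0\qquad (ac\in E(G),\ a\in U,\ c\notin U).\]
Here $q_a=p(a)$, and the first factor is read as $\eta$ when $ac=ux$.

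Specialize $q_a$ to $p(\pi(a))$. If $\pi(a)c=ux$ and $a\neq\pi(a)$, do this by letting $q_a$ approach $p(c)$ in the direction $\eta$ and rescaling the equation of $ac$. A solution of the specialized system, extended by $\phi\circ p$ on $U'$, is a motion of $G'$. It is therefore trivial, and equals $\phi\circ p$ because $p(U')$ is not collinear. So the specialized system has a 6-dimensional solution space, and the same holds for generic $q_a$.
\end{proof}

We also need three known results on global rigidity. The first is the argument of \cite[Section 3]{CJT1}.

\begin{lemma}\label{lm:coincident}
Let $ux$ be an edge of $G$. If $G/ux$ is globally rigid and $G-ux$ is $ux$-rigid, then $G$ is globally rigid.
\end{lemma}
\begin{proof}
Let $p$ be generic subject to $p(u)=p(x)$. Then $(G,p)$ is infinitesimally rigid. It is also globally rigid, because the edge $ux$ has length zero and $G/ux$ is globally rigid. By \cite[Theorem 13]{CW} (see \cite[Lemma 3.1]{CJT1}), all frameworks near a framework with these two properties are globally rigid, and some of them are generic.
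\end{proof}

\begin{theorem}[\cite{Cr}]\label{thm:split}
Let $f$ be an edge of $G$ whose ends have degree at least four and have at least two common neighbors. If $G/f$ is globally rigid and has at least five vertices, then $G$ is globally rigid.
\end{theorem}

In \cite{Cr} there are exactly two common neighbors. The form above follows by deleting edges, since the contracted vertex has degree at least four.

For $U\subseteq V(G)$, let $G^U$ be obtained from $G|_U$ by making the set of neighbors of each component of $G-U$ into a clique.

\begin{theorem}[{\cite[Lemma 3.2 and Theorem 4.5]{JV}}]\label{thm:JV}
Let $G$ be 4-connected and let $G|_U$ be rigid. If $G^U$ and $G\cup K(U)$ are globally rigid, then so is $G$.
\end{theorem}

\begin{corollary}\label{cor:complete}
Let $G$ be a 4-connected graph that contains a triangulation with vertex set $U\neq V(G)$. If $G\cup K(U)$ is globally rigid, then so is $G$.
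\end{corollary}
\begin{proof}
If $|U|\leq4$, then $U$ is already a clique. Otherwise $G^U$ is a 4-connected braced triangulation. It contains a $K_4$, since each component of $G-U$ has at least four neighbors. A 4-connected triangulation contains no $K_4$, so $G^U$ has a brace. Now apply Theorems \ref{thm:JT} and \ref{thm:JV}.
\end{proof}

\section{Proof of the main theorem}
Most of the work goes into Proposition \ref{prop:pentagon}, from which we then derive Theorem \ref{thm:main}. We start with some facts about 4-regions.

\begin{lemma}\label{lm:regions}
Let $P$ be a flag disc and let $X$ be a maximal 4-region of $P$.
\begin{enumerate}
\item[(a)] A set $Z$ of at least four vertices spans at most $3|Z|-7$ edges. If equality holds, then $Z$ lies in a 4-region.
\item[(b)] No vertex outside $X$ is adjacent to two non-adjacent vertices of $X$.
\item[(c)] Every 4-region $Y$ that shares two non-adjacent vertices with $X$ is contained in $X$.
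\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $Z$ spans at least $3|Z|-7$ edges, then $P|_Z$ is a plane triangulation with at most one edge deleted. So its outer face is bounded by a cycle of length at most four. The region of this cycle contains $Z$, so by flagness the length is four.

(b) The two vertices would be opposite corners of $X$. The path of length two between them and one half of the boundary of $X$ would bound a larger 4-region.

(c) Suppose first that $X$ and $Y$ share at least three vertices. These do not form a clique, so by (a) they span at most $3|X\cap Y|-7$ edges. Hence $X\cup Y$ spans at least $3|X\cup Y|-7$ edges and lies in a 4-region, which must be $X$. If $X$ and $Y$ share only two vertices, then neither is interior to $Y$. So they are opposite corners of $Y$, and a third corner of $Y$ contradicts (b).
\end{proof}

Let $P$ be a disc whose boundary has length four or five. Its maximal 3-regions have disjoint interiors. Replacing each of them by a single triangle gives a flag disc $P^\circ$ with the same boundary. For a region $X$ of $P^\circ$, let $X^+$ be the region of $P$ with the same boundary. For a vertex $s$ of $P$, let $\sigma(s)$ be the smallest face of $P^\circ$ containing the point $s$. Thus $\sigma(s)$ is either $\{s\}$ or a triangle.

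For a pair $b=sw$ put $\sigma(b)=\sigma(s)\cup\sigma(w)$, and call $b$ \emph{long} if $\sigma(b)$ is not a face of $P^\circ$. In a flag disc, the long pairs are just the non-adjacent pairs. By Lemma \ref{lm:regions}(c), if $b$ is long, then $\sigma(b)$ lies in at most one maximal 4-region of $P^\circ$.

If $s\notin P^\circ$, then $\sigma(s)^+$ is a triangulation, and hence rigid. So Lemma \ref{lm:replace} allows us to move the edges that join $s$ to vertices outside $\sigma(s)^+$ to any corner $c$ of $\sigma(s)$: if the new graph is rigid, then so was the old one. We call this \emph{sliding $s$ to $c$}. In the same way we may delete the interior of a 3-region once no edge leaves it.

The next lemma is essentially due to Whiteley \cite{W88}.

\begin{lemma}\label{lm:quad}
If $D$ is a disc with boundary of length four and $b$ is a long pair, then $D+b$ is rigid.
\end{lemma}
\begin{proof}
Slide the ends of $b$ to two non-adjacent vertices of $\sigma(b)$ and pass to $D^\circ$. Thus we may assume that $D$ is flag. If the boundary has a chord, then $D+b=K_4$. If both pairs of opposite corners have an interior common neighbor, then these neighbors coincide by planarity. In that case $D$ is a wheel and $D+b$ is $K_5$ minus an edge.

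Otherwise there is a diagonal $g$ such that $D+g$ is a 4-connected triangulation. If $b=g$, we are done. If not, $D+g+b$ is globally rigid by Theorem \ref{thm:JT}, and $D+b$ is rigid by Hendrickson's theorem.
\end{proof}

From now on $P$ has a boundary of length five. Two long pairs $b_1\neq b_2$ form an \emph{admissible bracing} of $P$ if no 4-region of $P^\circ$ contains $\sigma(b_1)\cup\sigma(b_2)$. Two distinct non-edges form an admissible bracing whenever
\begin{equation}\label{eq:adm}
\text{no $\ell$-region of $P$ with $\ell\leq4$ contains more than $\ell-3$ of them.}
\end{equation}
A pair $\{u,x\}$ of boundary vertices is \emph{good} if $u$ and $x$ are non-adjacent and have exactly one common neighbor in $P$. In that case no 3-region or 4-region contains both $u$ and $x$.

\begin{lemma}\label{lm:flag}
Let $b_1,b_2$ be an admissible bracing of $P$. Then $P^\circ$ has an admissible bracing $b_1^\circ,b_2^\circ$ such that $P+b_1+b_2$ is rigid whenever $P^\circ+b_1^\circ+b_2^\circ$ is. If $\{u,x\}$ is good, the same holds for $ux$-rigidity.
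\end{lemma}
\begin{proof}
If all ends of the braces lie in $P^\circ$, we delete the other vertices. Otherwise we use Lemma \ref{lm:replace} to pass to an admissible bracing with fewer ends outside $P^\circ$, and repeat. In this proof, adjacency and 4-regions refer to $P^\circ$.

\textbf{Case 1}: some brace, say $b_1$, has an end outside $P^\circ$, and $\sigma(b_1)$ lies in a maximal 4-region $X$. Then $X^++b_1$ is rigid by Lemma \ref{lm:quad}. So we may replace $b_1$ by a non-adjacent pair of vertices of $X$. The new bracing is admissible by Lemma \ref{lm:regions}(c).

\textbf{Case 2}: Case 1 does not apply, $b_1=sw$ with $s\notin P^\circ$, and $s$ is not an end of $b_2$. Let $F=\sigma(s)$. At least two corners $c$ of $F$ give a long pair $cw$. Otherwise $\sigma(w)$ and an edge of $F$ would form a face, and $\sigma(b_1)$ would lie in the union of two adjacent triangles, which is a 4-region.

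Suppose that none of these long pairs forms an admissible bracing with $b_2$. One of them differs from $b_2$, so $\sigma(b_2)$ lies in a maximal 4-region $X$. Then $X$ contains $\sigma(cw)$ for every corner $c$ with $cw$ long. Fix such a $c$ and a vertex $w'\in\sigma(w)$ that is different from and not adjacent to $c$. A remaining corner of $F$ is adjacent to both $c$ and $w'$, so it lies in $X$ by Lemma \ref{lm:regions}(b). Thus $\sigma(b_1)\subseteq X$, a contradiction. Hence sliding $s$ to a suitable corner gives an admissible bracing.

\textbf{Case 3}: neither of the previous cases applies to either brace. Then $b_i=sw_i$ with $s\notin P^\circ$ and $w_1,w_2\in P^\circ$. Let $F=\sigma(s)$. Since $F\cup\{w_i\}$ lies in no 4-region, $w_i$ is adjacent to at most one corner of $F$. So some corner $c$ is adjacent to neither $w_1$ nor $w_2$. We can slide $s$ to such a corner unless $c,w_1,w_2$ lie in a maximal 4-region $X_c$.

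Suppose this happens for every such corner, and fix one. Since $F\not\subseteq X_c$, there is a corner $c'\in F\setminus X_c$. By Lemma \ref{lm:regions}(b), $c'$ is adjacent to neither $w_1$ nor $w_2$, so $X_{c'}$ exists. By Lemma \ref{lm:regions}(c), the common vertices of $X_c$ and $X_{c'}$ form a clique. In particular, $c\notin X_{c'}$. So $c$ is a corner of $X_c$ and $c'$ is a corner of $X_{c'}$.

A corner of a 4-region is adjacent to all but at most one of the other corners. Hence each of the two regions has one of $w_1,w_2$ in its interior. Let $w_i$ be interior to $X_c$. Since $X_{c'}$ has an interior vertex, it has no chord, and so $w_i$ has two non-adjacent neighbors in $X_{c'}$. Both lie in $X_c$, a contradiction.
\end{proof}

For braces that complete two adjacent triangles to a $K_4$, part (a) below belongs to the theory of blocks and holes \cite{FW,CKP}. We need arbitrary braces, and above all part (b).

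\begin{proposition}\label{prop:pentagon}
Let $P$ be a disc with boundary of length five, let $b_1,b_2$ be an admissible bracing, and let $G=P+b_1+b_2$. Then
\begin{enumerate}
\item[(a)] $G$ is rigid;
\item[(b)] $G$ is $ux$-rigid for every good pair $\{u,x\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the number of vertices. By Lemma \ref{lm:flag} we may assume that $P$ is flag. Write the boundary as $(u,z,x,v,y)$.

We first deduce (a) for $P$ from (b) for $P$. This is immediate if $P$ has a good pair. If the boundary has a chord, say $zy$, then $z$ and $y$ are the only neighbors of $u$. As $xy$ and $zv$ cannot both be edges, one of $\{u,x\}$ and $\{u,v\}$ is good. If there is no chord and no good pair, then every two non-consecutive boundary vertices have an interior common neighbor. By planarity all these neighbors coincide, so $P$ is a wheel. Then $G$ is the cone over a 5-cycle with two chords. That graph is rigid in the plane, so its cone is rigid in $\R^3$ \cite{W83}.

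To prove (b), let $\{u,x\}$ be good, and call an admissible bracing of $P$ \emph{bad} if $G$ is not $ux$-rigid. The following steps apply to every bad bracing and show that none exists. Unless $G$ is mentioned, adjacency refers to $P$. The links of $u$ and $x$ are paths $(z,y_1,\dots,y_k=y)$ and $(z,v_1,\dots,v_l=v)$. They have no chords, since $P$ is flag, and they meet only in $z$. Let $L$ be their union, a path with $k+l$ edges. Every edge of $L$ has an interior end, except for $zy$ when $k=1$ and $zv$ when $l=1$.

\medskip
\textbf{Step 1}: \emph{$u$ and $x$ have degree at least four in $G$.}

If $k=1$, then $P-u$ is a 4-region, so $u$ lies on a brace. Hence $u$ has degree at least three. Suppose that it has degree three. Then either $k=1$ and $u$ lies on one brace, or $k=2$ and $u$ lies on none. In the first case $G-u$ is rigid by Lemma \ref{lm:quad}, and in the second by induction. The three equations at $u$ have linearly independent directions, so $G$ is $ux$-rigid, a contradiction. The argument for $x$ is the same.

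\medskip
\textbf{Step 2}: \emph{a 4-region that contains a brace consists of two triangles. Hence the ends of a brace have at most two common neighbors, and if there are two, they are adjacent.}

Suppose that $b_1$ lies in a maximal 4-region $X$ with an interior vertex. Since $X$ contains at most one of $u$ and $x$, one of its diagonals $g$ avoids both. Let $P'$ be obtained by deleting the interior of $X$ and inserting $g$. Let $X'$ be the union of the two new triangles, and let $b_1'$ be the other diagonal. If $b_2=sw$ with $s$ interior to $X$, then $w\notin X$. By Lemma \ref{lm:regions}(b) some corner $c$ of $X$ is not adjacent to $w$, and we put $b_2'=cw$. Otherwise put $b_2'=b_2$.

The disc $P'$ is flag by Lemma \ref{lm:regions}(b), and $\{u,x\}$ is still good. The region $X'$ is maximal, because the boundary of a larger 4-region would avoid $g$ and enclose $X$ in $P$. As $b_2'\not\subseteq X'$, the new bracing is admissible by Lemma \ref{lm:regions}(c). By induction $P'+b_1'+b_2'$ is $ux$-rigid. Since $X+b_1$ is rigid by Lemma \ref{lm:quad}, Lemma \ref{lm:replace} shows that $G$ is $ux$-rigid, a contradiction.

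For the second statement, two common neighbors of the ends of a brace give a 4-region containing it. The maximal such region contains all the common neighbors, by Lemma \ref{lm:regions}(b).

\medskip
\textbf{Step 3}: \emph{if a 5-region $R\neq P$ contains both braces, then $R$ consists of three triangles $r_0r_1r_2$, $r_0r_2r_3$, $r_0r_3r_4$, and $r_1r_3,r_2r_4$ is also a bad bracing.}

The region $R$ has fewer vertices than $P$. It is induced, since an outer chord would enclose both braces in a cycle of length at most four. If $R$ contains $u$ and $x$, then they are corners and form a good pair of $R$. So in all cases $R+b_1+b_2$ is $ux$-rigid by induction.

Label the corners $r_0,\dots,r_4$ cyclically. If $R$ has no interior vertex, choose the labels so that its chords are $r_0r_2$ and $r_0r_3$, and put $P'=P$. Otherwise choose them so that $u,x\notin\{r_0,r_2,r_3\}$, and obtain $P'$ by replacing $R$ with the three triangles in the statement. The pair $\{u,x\}$ is good in $P'$. Put $G'=P'+r_1r_3+r_2r_4$ and $C=\{r_0,\dots,r_4\}$.

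We check \eqref{eq:adm} for the new braces. Suppose that an $\ell$-region $Y$ of $P'$ violates it. Then $|Y\cap C|\geq3$. This is clear if $Y$ contains both braces. If $\ell=3$, then an end of a brace is interior to $Y$, and its two neighbors on the pentagon lie in $Y$ as well. In $G'$, the set $Y$ spans at least $3|Y|-5$ edges, $C$ spans nine edges, and $Y\cap C$ spans at most $3|Y\cap C|-6$. So $Y\cup C$ spans at least $3|Y\cup C|-7$ edges of $P'$. Restoring $R$ adds three edges for each interior vertex. By Lemma \ref{lm:regions}(a), $R$ then lies in a 4-region of $P$, a contradiction.

Thus the new bracing is admissible, and $G'$ is not $ux$-rigid by Lemma \ref{lm:replace}. By induction $P'$ cannot have fewer vertices than $P$, so $P'=P$.

\medskip
\textbf{Step 4}: \emph{every edge $f$ of $L$ with an interior end satisfies one of the following.}
\begin{enumerate}
\item[(i)] $f$ lies on a path of length two in $P$ between the ends of a brace.
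\item[(ii)] The braces are $sq_1$ and $sq_2$, and $f=q_1q_2$.
\item[(iii)] $f$ lies on the boundary of a 5-region that contains both braces.
\item[(iv)] The braces are $sq_1$ and $sq_2$, and $f=as$, where $a$ is adjacent to neither $q_1$ nor $q_2$, and $a,q_1,q_2$ lie in a 4-region.
\end{enumerate}

Since $P$ is flag and $f$ has an interior end, $P/f$ is a disc with boundary of length five. Both ends of $f$ are neighbors of $u$, or both are neighbors of $x$. So $\{u,x\}$ remains good. The two triangles at $f$ do not have $u$ and $x$ as their third vertices. By induction and Lemma \ref{lm:contract}, the images of the braces therefore do not form an admissible bracing of $P/f$.

Assume that (i) and (ii) fail. Then the images are distinct non-edges, so some $\ell$-region $Y$ of $P/f$ violates \eqref{eq:adm}. Lift its boundary to a cycle of $P$, either of length $\ell+1$ through $f$ or of length $\ell$. Let $\widehat Y$ be the region of this cycle.

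In the first case $\widehat Y$ contains all vertices that map into $Y$. If $\ell=4$, we obtain (iii). If $\ell=3$, then $\widehat Y$ is a 4-region containing a brace, and Step 2 gives (i).

In the second case $\ell=4$, since otherwise $\widehat Y$ and $Y$ would be single triangles. As $\widehat Y$ cannot contain both braces, we have $f=as$, where $a$ is a corner of $\widehat Y$, and $s\notin\widehat Y$ is an end of a brace. Say $b_1=sq_1$. Then $q_1\in\widehat Y$, and $q_1$ is not adjacent to $a$ because (i) fails. If $s$ is not an end of $b_2$, then $b_2$ lies in $\widehat Y$. By Step 2 it is the only non-adjacent pair there, so $b_2=aq_1$, which is (ii). Hence $s$ is an end of $b_2$, and (iv) holds.

\medskip
\textbf{Step 5}: \emph{no 5-region $R\neq P$ contains both braces. In particular, (iii) never occurs.}

Suppose that $R$ does. By Step 3 we may assume that the braces are $r_1r_3$ and $r_2r_4$. They are disjoint, so (ii) and (iv) do not occur. Also $k,l\geq2$ by Step 1, so Step 4 applies to all edges of $L$.

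The ends of each brace have two common neighbors in $R$, and by Step 2 they have no others. So every edge of type (i) lies in $R$. A region as in (iii) differs from $P$, so by Step 3 it has five vertices and seven edges. It contains $r_1,\dots,r_4$, which span three edges. Its fifth vertex is therefore adjacent to all of them and equals $r_0$. We conclude that $L\subseteq R$.

If $u\notin R$, then $u$ has at least four neighbors in $R$ by Step 1. Then $R\cup\{u\}$ spans at least eleven edges, so it lies in a 4-region by Lemma \ref{lm:regions}(a), which is impossible. Hence $u\in R$, and likewise $x\in R$. But now $R$ contains all five boundary vertices, and $R=P$, a contradiction.

\medskip
\textbf{Step 6}: \emph{a brace $b$ accounts for at most $2-|b\cap\{u,x\}|$ edges of $L$ of type (i).}

If $b=ux$, the only path of length two is $(u,z,x)$, which has no edge in $L$. Let $b=uq$ with $q\neq x$, and suppose that the path $(u,m,q)$ has an edge in $L$. Since $q$ is not adjacent to $u$, this edge lies in the link of $x$. So $m=z$ and the edge is $zv_1$. The case $b=xq$ is symmetric.

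Finally, let $b=qq'$ avoid $u$ and $x$, and suppose that it accounts for three or more edges. By Step 2, $q$ and $q'$ have exactly two common neighbors $m$ and $m'$, and these are adjacent. We may assume that the path $(q,m,q')$ and the vertex $m'$ lie in $L$. Then neither $u$ nor $x$ is a common neighbor of $q$ and $q'$, so this path is $(y_1,z,v_1)$. But then $zm'$ is a chord of the link of $u$ or of $x$, a contradiction.

\medskip
\textbf{Step 7}: \emph{the final count.}

Suppose first that $k=1$; the case $l=1$ is symmetric. By Step 1 both braces contain $u$. Let $\delta=1$ if $ux$ is a brace, and $\delta=0$ otherwise. Then $l\geq3-\delta$ by Step 1, and Step 4 applies to the $l$ edges of the link of $x$. Among them only $zv_1$ can be of type (i), and at most $1-\delta$ are of type (ii). None is of type (iv), because $u\notin L$. So $l\leq2-\delta$, a contradiction.

Now let $k,l\geq2$, and put $t=|b_1\cap\{u,x\}|+|b_2\cap\{u,x\}|$. By Step 1, $L$ has at least $6-t$ edges. At most $4-t$ of them are of type (i), and at most one is of type (ii). So some edge $as$ of $L$ is of type (iv), with $b_i=sq_i$. Let $X$ be the maximal 4-region containing $a,q_1,q_2$. Then $s\notin X$ by admissibility, and $a$ is a corner of $X$.

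We claim that $a$ is the only neighbor of $s$ in $X$. Otherwise, by Lemma \ref{lm:regions}(b), $s$ forms a triangle with a boundary edge of $X$. Adding this triangle to $X$ gives a 5-region containing both braces, which is $P$ by Step 5. Then $s$ lies in only one triangle of $P$, although the edge $as$ lies in two. This proves the claim.

The corner $a$ is adjacent to neither $q_1$ nor $q_2$, so one of them, say $q_1$, is interior to $X$. All neighbors of $q_1$ lie in $X$, and $a$ is not among them. So $s$ and $q_1$ have no common neighbor, and $b_1$ accounts for no edge of type (i). Moreover, $b_1$ avoids $u$ and $x$. Hence $L$ has at most $2-t$ edges of type (i) and at most one of type (ii). It has at most two of type (iv), since these contain $s$. The total is at most $5-t$, a contradiction.
\end{proof}

We can now answer Problem \ref{prob}.

\begin{theorem}\label{thm:main}
Let $G$ be a 5-connected graph obtained from a triangulation $T$ by adding at least two braces. Then $G-e$ is globally rigid for every edge $e$ of $G$.
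\end{theorem}
\begin{proof}
The graph $H=G-e$ is 4-connected and has at least six vertices. If $e$ is a brace, then Theorem \ref{thm:JT} applies to $H$. So let $e=uv$ be an edge of $T$, lying in the faces $uvx$ and $uvy$, and let $Q$ be the cycle $(u,x,v,y)$. For every edge $f$ of $Q$, the contraction of $f$ makes $e$ parallel to another edge of $Q$. Hence $H/f=G/f$, and this graph is 4-connected. The two claims below complete the proof.
\end{proof}

\begin{claim}
If some edge of $Q$ lies in a separating triangle of $T$, then $H$ is globally rigid.
\end{claim}
\begin{proof}
By symmetry, let the triangle be $uxc$. Note that $c\neq v$. The triangle splits $T$ into triangulations $T_1$ and $T_2$, where $v\in T_1$. Choose $c$ so that $T_1$ is minimal. Then $ux$ lies in no separating triangle of $T_1$, so $T_1/ux$ is a triangulation.

Since $T_2\subseteq H$, by Corollary \ref{cor:complete} it suffices to show that $H_1=H\cup K(V(T_2))$ is globally rigid. In $H_1$ the vertices $u$ and $x$ have at least two common neighbors. So by Theorem \ref{thm:split} it suffices to consider $H_1/ux$. This graph is 4-connected and contains $T_1/ux$. By Corollary \ref{cor:complete} again, it suffices to consider
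\[H_2=(H_1/ux)\cup K(V(T_1/ux)).\]

The vertices of $H_2$ are covered by two cliques $A$ and $A'$ of size at least three, with $A\cap A'=\{w,c\}$, where $w$ is the contracted vertex. As $H_2$ is 4-connected, it has an edge $aa'$ with $a\in A\setminus A'$ and $a'\in A'\setminus A$. Start with the tetrahedron $wcaa'$. Stack the remaining vertices of $A$ successively inside its face $wca$, and those of $A'$ inside its face $wca'$. This gives a spanning triangulation of $H_2$ with a vertex of degree three. So $H_2$ is a 4-connected braced triangulation with at least one brace, and it is globally rigid by Theorem \ref{thm:JT}.
\end{proof}

\begin{claim}
If no edge of $Q$ lies in a separating triangle of $T$, then $H$ is globally rigid.
\end{claim}
\begin{proof}
Choose a brace $b\neq xy$. If $b$ becomes an edge of $T/ux$, then it meets $\{u,x\}$. If it becomes an edge of $T/vy$, then it meets $\{v,y\}$. Both cannot happen, since $xy$ is the only pair meeting both sets that can be a non-edge of $T$. By symmetry we may assume that $b$ remains a brace of $T/ux$. Then $H/ux$ is globally rigid by Theorem \ref{thm:JT}. By Lemma \ref{lm:coincident}, it remains to show that $H-ux$ is $ux$-rigid.

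Let $uxz$ be the second face of $T$ at $ux$. Then $z\neq v$. Also $z\neq y$, since otherwise $u$ would have degree three in $T$ and $xvy$ would be a separating triangle. Removing the edges $uv$ and $ux$ and the three faces containing them leaves a disc $P$ with boundary $(u,z,x,v,y)$. The common neighbors of $u$ and $x$ in $T$ are $z$ and $v$, so $\{u,x\}$ is good in $P$. By Proposition \ref{prop:pentagon}(b), we only need to find two braces of $G$ that form an admissible bracing of $P$.

First we show that at least two braces are long. Otherwise some brace is not long, so it has an end in the interior of $F^+$ for some triangle $F$ of $P^\circ$. Every edge of $G$ that joins this interior to a vertex outside $F^+$ is a long brace, so there is at most one such edge. Delete the corners of $F$ and the outer end of this edge, if it exists. At least one boundary vertex of $P$ remains, and it is separated from the interior of $F^+$. This contradicts 5-connectivity.

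Now suppose that no two long braces form an admissible bracing. By Lemma \ref{lm:regions}(c), there is one maximal 4-region $X$ of $P^\circ$ such that all long braces lie in $X^+$. Every other brace lies in $F^+$ for some triangle $F$ of $P^\circ$, and $F^+$ either lies in $X^+$ or contains no interior vertex of $X^+$. The edges $uv$ and $ux$ do not meet the interior of $X^+$ either. So no edge of $G$ joins the interior of $X^+$ to a vertex outside $X^+$.

Some boundary vertex of $P$ lies outside $X^+$. Since $G$ is 5-connected, $X^+$ therefore has no interior vertex. But then $X^+$ has only one non-adjacent pair, although it contains two braces. This contradiction proves the claim.
\end{proof}

Combining Theorem \ref{thm:main} with Hendrickson's theorem, we obtain Whiteley's conjecture as well.

\begin{corollary}
A 5-connected braced triangulation with at least two braces remains rigid after the deletion of any two edges.
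\end{corollary}

\end{document}
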